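\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\RL}{\operatorname{RL}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\mult}{\operatorname{mult}}

\title{Rigid linkages and the last force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ferrero, Flagg, Hall, Hogben, Lin, Meyer, Nasserasr, and Shader that the rigid linkages of a graph are exactly the chain sets of its rigid linkage forcing processes. The process is recovered in reverse order. A last force is found by extending the paths to disjoint trees, and undoing it leaves the number of linkages unchanged, so one induction proves both implications. The connection with standard zero forcing follows, and short proofs of the associated bounds on eigenvalue multiplicities are included.

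\smallskip
\noindent{\bf Key words.} Rigid linkage, Zero forcing, Disjoint paths, Eigenvalue multiplicity
\end{abstract}

\section{Introduction}\label{intro}

All graphs are finite, simple, and undirected. A \emph{linkage} in a graph $G$ is a subgraph formed by vertex-disjoint paths, where one-vertex paths are allowed. Its \emph{order} is the number of paths, and it is \emph{spanning} if it contains every vertex of $G$.

\begin{defn}
Let $\alpha,\beta\subseteq V(G)$. An \emph{$(\alpha,\beta)$-linkage} is a linkage whose paths can be directed so that $\alpha$ is the set of first vertices and $\beta$ is the set of last vertices. It is \emph{$(\alpha,\beta)$-rigid} if $G$ has no other $(\alpha,\beta)$-linkage. A linkage is \emph{rigid} if it is $(\alpha,\beta)$-rigid for some $\alpha$ and $\beta$.
\end{defn}

We always direct the paths from $\alpha$ to $\beta$. In particular, a path stops as soon as it meets $\beta$.

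Ferrero et al.~\cite{F} introduced rigid linkages to connect the unique linkages of Robertson and Seymour \cite{RS} with zero forcing \cite{AIM,BG}. They defined a coloring process, rigid linkage forcing, and proved that the linkages it produces are precisely the rigid ones \cite[Theorem 2.10]{F}. Hogben et al.~\cite{PIP} later applied this theorem to positive semidefinite forcing. For spanning linkages there are related results of de Beaudrap \cite{dB}, in the language of causal flows, and of Cameron et al.~\cite{CJMZ}, in terms of forbidden cycles. The difficulty in the general case is that a competing linkage may use vertices outside the given one.

The proof in \cite{F} builds the process from its first force onward. A legal force along the linkage can block later ones (see Example \ref{paw}), so that proof tracks a changing set of ``effective'' vertices and maintains a stronger condition than the color change rule. To find each force, it restricts the linkage to a subgraph, forms an auxiliary digraph of detours, and uses an exchange argument to show that the detours on a shortest directed cycle are disjoint.

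Our proof differs in two ways. First, we look for the \emph{last} force. Whether a force can come last depends only on the linkage, and every such force can safely be undone, so no effective vertices or stronger induction hypothesis are needed. Second, we extend the paths to disjoint trees before choosing any detours. The detours are then disjoint by construction.

Several ingredients have precedents. One implication of Lemma \ref{undo} is essentially the separation argument used in \cite{F} to show that chain sets are rigid. Rerouting around a cycle appears in \cite[Lemma 2.8]{F}, and also in the classical proof that a bipartite graph with a unique perfect matching has a vertex of degree one. Working backward from the terminal vertices is used by Mhalla and Perdrix \cite{MP} to find causal flows, and by van Waarde, Tesi, and Camlibel \cite{WTC} to test the rank of transfer matrices of networks.

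Section \ref{force} contains the complete proof of the characterization (Theorem \ref{main}), which uses no outside results. In Sections \ref{mult} and \ref{short} we give short proofs of the two principal multiplicity bounds of \cite{F}.

\section{Rigid linkage forcing}\label{force}

We begin with the process defined in \cite{F}. Each vertex is white or blue, and each blue vertex is active or inactive.

\begin{defn}
An \emph{$\RL$-forcing process from $\alpha$} starts with the vertices of $\alpha$ blue and active and all other vertices white. It consists of a finite, possibly empty, sequence of \emph{$\RL$-forces}. An active vertex $u$ may force a white vertex $w$, written $u\to w$, if the component $K$ of the white subgraph that contains $w$ satisfies both of the following conditions:
\begin{enumerate}
\item[(1)] no inactive blue vertex has a neighbor in $K$;
\item[(2)] $w$ is the only neighbor of $u$ in $K$.
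\end{enumerate}
After this force, $w$ is blue and active and $u$ is inactive. The \emph{chain set} of the process consists of the vertices that are blue at the end, together with the edges along which forces were made.
\end{defn}

Each force lengthens one path by one edge. Thus the chain set is an $(\alpha,\beta)$-linkage, where $\beta$ is the final set of active vertices. The next definition describes a last force without reference to a process.

\begin{defn}\label{removable}
Let $\p$ be an $(\alpha,\beta)$-linkage, let $w\in\beta\setminus\alpha$, and let $u$ be the predecessor of $w$ in $\p$. Then $\p-w$ is an $(\alpha,\beta')$-linkage, where $\beta'=(\beta\setminus\{w\})\cup\{u\}$. Let $K$ be the component of $G-V(\p-w)$ that contains $w$. We call $w$ \emph{removable} if $uw$ is the only edge of $G$ between $K$ and $V(\p)\setminus\beta$.
\end{defn}

The symbols $u$, $\beta'$, and $K$ keep these meanings whenever $\p$ and $w$ are given. If a process from $\alpha$ has chain set $\p-w$, then $K$ is the white component containing $w$, and $V(\p)\setminus\beta$ consists of $u$ and the inactive vertices. So conditions (1) and (2) for $u\to w$ say exactly that $w$ is removable. This gives the following observation.

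\begin{obs}\label{last}
An $(\alpha,\beta)$-linkage $\p$ with at least one edge is the chain set of a process from $\alpha$ if and only if it has a removable vertex $w$ such that $\p-w$ is the chain set of a process from $\alpha$.
\end{obs}

The next two lemmas show that rigidity obeys the same recursion.

\begin{lem}\label{undo}
Let $w$ be a removable vertex of an $(\alpha,\beta)$-linkage $\p$. Then $\p$ is $(\alpha,\beta)$-rigid if and only if $\p-w$ is $(\alpha,\beta')$-rigid.
\end{lem}

\begin{proof}
Every edge leaving $K$, other than $uw$, ends in $\beta\setminus\{w\}$. A path of an $(\alpha,\beta)$-linkage or of an $(\alpha,\beta')$-linkage starts outside $K$ and cannot continue past a vertex of $\beta\setminus\{w\}$. Hence it can enter $K$ only by stepping from $u$ to $w$.

It follows that every $(\alpha,\beta)$-linkage has a path ending with $u,w$. It also follows that every $(\alpha,\beta')$-linkage avoids $w$, since its path through $u$ stops at $u$. Deleting $w$ is therefore a bijection from the $(\alpha,\beta)$-linkages to the $(\alpha,\beta')$-linkages, with inverse given by appending $uw$.
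\end{proof}

\begin{lem}\label{exists}
An $(\alpha,\beta)$-rigid linkage $\p$ with at least one edge has a removable vertex.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_r$ be the paths of $\p$ that have an edge, with $p_i$ running from $\alpha_i$ to $\beta_i$. Extend the paths $p_i-\beta_i$ to vertex-disjoint trees $T_i$ in $G-\beta$ so that the set $T=V(T_1)\cup\dots\cup V(T_r)$ is as large as possible. Then $T\supseteq V(\p)\setminus\beta$, and by maximality every edge leaving $T$ ends in $\beta$.

Suppose that for each $i\le r$ the vertex $\beta_i$ has a neighbor $x_i\in T$ other than its predecessor, say $x_i\in V(T_{f(i)})$. The map $f$ on $\{1,\dots,r\}$ has a cycle, possibly a fixed point; let $J$ be its set of elements. For each $i\in J$, replace $p_i$ by the path that runs in $T_{f(i)}$ from $\alpha_{f(i)}$ to $x_i$ and then steps to $\beta_i$. Because $f$ permutes $J$, the new paths use each tree $T_j$ and each vertex $\beta_j$ with $j\in J$ exactly once. So they are disjoint from one another and from the paths that were kept. The result is an $(\alpha,\beta)$-linkage with an edge $x_i\beta_i$ not in $\p$, contrary to rigidity.

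Thus some $w=\beta_i$ has its predecessor $u$ as its only neighbor in $T$. Since $w$ is the only vertex of $\beta$ in $K$, the only edge from $V(K)\setminus T$ to $T$ is $wu$. As $K$ is connected and contains $w$ but not $u$, it is disjoint from $T$. Hence $uw$ is the only edge between $K$ and $T$, and $w$ is removable.
\end{proof}

\begin{thm}[{\cite[Theorem 2.10]{F}}]\label{main}
An $(\alpha,\beta)$-linkage $\p$ in a graph $G$ is $(\alpha,\beta)$-rigid if and only if it is the chain set of an $\RL$-forcing process from $\alpha$. Consequently, the rigid linkages of $G$ are exactly the chain sets of the $\RL$-forcing processes on $G$.
\end{thm}

\begin{proof}
We use induction on the number of edges of $\p$. If there are none, then $\alpha=\beta$, and $\p$ is both the only $(\alpha,\beta)$-linkage and the chain set of the empty process. Otherwise, by Lemmas \ref{undo} and \ref{exists}, $\p$ is $(\alpha,\beta)$-rigid if and only if it has a removable vertex $w$ for which $\p-w$ is $(\alpha,\beta')$-rigid. By the induction hypothesis and Observation \ref{last}, this holds if and only if $\p$ is the chain set of a process from $\alpha$.
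\end{proof}

The following example, based on \cite[Example 2.7]{F}, shows why the reverse order helps.

\begin{ex}\label{paw}
Let $G$ have edges $12,23,24,34$. The linkage $\p=\{(2,1),(3,4)\}$ is $(\{2,3\},\{1,4\})$-rigid. Both $2\to1$ and $3\to4$ are legal first forces along $\p$. However, after $2\to1$ the vertex $4$ has an inactive neighbor and can never be forced. In reverse no such mistake is possible: $1$ is removable and $4$ is not, so $2\to1$ is placed last.
\end{ex}

In standard zero forcing, a blue vertex may force only when it has exactly one white neighbor. We call this a \emph{$\Z$-force} and define chain sets as before. The spanning case follows from the statement of Theorem \ref{main} alone.

\begin{cor}[{\cite[Corollary 2.12]{F}}]
A spanning linkage is rigid if and only if it is the chain set of a standard zero forcing process.
\end{cor}

\begin{proof}
In a standard process, a vertex that has forced has no white neighbors, so every $\Z$-force is an $\RL$-force. In an $\RL$-forcing process, a white neighbor of an inactive vertex stays white, by condition (1). So if such a process colors all of $G$, then no force $u\to w$ leaves $u$ with a white neighbor, and every force is a $\Z$-force. Now apply Theorem \ref{main}.
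\end{proof}

\section{Rigid linkages and eigenvalue multiplicities}\label{mult}

In this section we use removable vertices to prove the nullity bound of \cite{F} without determinants. Let $\s(G)$ be the set of real symmetric matrices $A=[a_{ij}]$ indexed by $V(G)$ such that, for $i\ne j$, $a_{ij}\neq0$ exactly when $ij\in E(G)$. We write $A[W]$ and $x_W$ for the principal submatrix and the subvector indexed by $W$. An empty matrix has nullity $0$.

\begin{thm}[{\cite[Theorem 3.4 and Corollary 3.5]{F}}]
Let $\p$ be an $(\alpha,\beta)$-rigid linkage of order $t$ in $G$, let $W=V(G)\setminus V(\p)$, and let $A\in\s(G)$. Then
\[\nul A[W]\ge \nul A-t.\]
More generally, $\mult_{A[W]}(\lambda)\ge\mult_A(\lambda)-t$ for every real $\lambda$.
\end{thm}

\begin{proof}
We claim that if $Ax=0$, $x_\beta=0$, and $x_W\perp\ker A[W]$, then $x=0$. The last two requirements impose $t+\nul A[W]$ linear conditions on $\ker A$, so the claim gives the first inequality. The second follows by replacing $A$ with $A-\lambda I$.

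We prove the claim for all graphs by induction on the number of edges of $\p$. If there are none, then $V(\p)=\beta$. Thus $x_W$ lies in $\ker A[W]$ and is orthogonal to it, so $x=0$.

Otherwise, take a removable vertex $w$ and put $L=V(K)\setminus\{w\}\subseteq W$. All neighbors of vertices in $L$ lie in $L\cup\beta$. Hence $A[W]=A[L]\oplus A[W\setminus L]$ and $A[L]x_L=0$, and orthogonality gives $x_L=0$. The only neighbor of $w$ outside $L\cup\beta$ is $u$, so row $w$ of $Ax=0$ gives $x_u=0$. Thus $x$ vanishes on $K$ and on $\beta'$.

By Lemma \ref{undo}, $\p-w$ is $(\alpha,\beta')$-rigid in $G$, and hence in $G'=G-V(K)$, where the vertices it misses form the set $W\setminus L$. The restriction of $x$ to $V(G')$ is in $\ker A[V(G')]$ and vanishes on $\beta'$. The direct sum above gives $x_{W\setminus L}\perp\ker A[W\setminus L]$. By induction this restriction is zero, so $x=0$.
\end{proof}

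\section{Rigid shortest linkages and eigenvalue multiplicities}\label{short}

An $(\alpha,\beta)$-linkage is a \emph{rigid shortest linkage} if every other $(\alpha,\beta)$-linkage has more vertices. Every rigid linkage has this property. Let $q_i(A)$ be the number of distinct eigenvalues of $A$ with multiplicity at least $i$. The proof below follows the degree count of \cite{F}, with elementary arguments in place of the Smith normal form and the linear subgraph formula for minors.

\begin{thm}[{\cite[Theorems 3.7 and 5.4]{F}}]
Suppose $G$ has a rigid shortest linkage $\p$ of order $t\ge1$ on $s$ vertices. Then every $A\in\s(G)$ satisfies
\[q_1(A)+\dots+q_t(A)\ge s.\]
In particular, $A$ has at least $\lceil s/t\rceil$ distinct eigenvalues.
\end{thm}

\begin{proof}
Let $V=V(G)$ and $n=|V|$, and let $\p$ be the unique shortest $(\alpha,\beta)$-linkage. Form $M(z)$ from $zI-A$ by deleting the rows in $\beta$ and the columns in $\alpha$.

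A nonzero term in the expansion of $\det M(z)$ corresponds to a bijection $\pi:V\setminus\beta\to V\setminus\alpha$ that sends each vertex to itself or to a neighbor. Its degree is the number of fixed points of $\pi$. Since $\pi$ is injective and takes no value in $\alpha$, following $\pi$ from each vertex of $\alpha$ until $\beta$ is reached traces an $(\alpha,\beta)$-linkage $\q$ containing no fixed point. So the degree is at most $n-|V(\q)|\le n-s$. Equality holds for exactly one $\pi$, namely the one that follows $\p$ and fixes all other vertices. Hence $\det M(z)$ has degree exactly $n-s$.

Let $\lambda$ be an eigenvalue of $A$ with multiplicity $m_\lambda$. The matrix $M(\lambda)$ has order $n-t$ and rank at most $n-m_\lambda$, so its nullity is at least $k=\max\{m_\lambda-t,0\}$. Choose an invertible real matrix $C$ whose first $k$ columns lie in $\ker M(\lambda)$. The first $k$ columns of $M(z)C$ are divisible by $z-\lambda$, so $(z-\lambda)^k$ divides $\det M(z)$. Summing over the distinct eigenvalues gives
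\[\sum_{i=1}^t q_i(A)=\sum_\lambda\min\{m_\lambda,t\}=n-\sum_\lambda\max\{m_\lambda-t,0\}\ge n-(n-s)=s.\]
The last assertion follows because $q_i(A)\le q_1(A)$ for every $i$.
\end{proof}

\end{document}
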